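\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Fb}{\overline F}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{On the transition from heavy traffic to heavy tails for the single-server queue: Arbitrary arrivals and arbitrary tail index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the stationary M/G/1 queue with regularly varying processing times of index $\alpha>2$, the waiting-time tail has an approximation whose relative error vanishes uniformly in the traffic intensity. We give approximations whose relative error vanishes uniformly over all arrival streams, and hence over all loads, load profiles and observation times. No moment assumption is needed. They cover every tail index $\alpha>0$, lognormal tails, and Weibull tails of every shape less than one. For $\alpha<2$ the approximation is a crossing probability for one fixed stable process. In the Gaussian domain it involves a Brownian motion, corrected by a Cram\'er transform, and the largest job. We determine exactly when the latter separates into a heavy-traffic term and a heavy-tail term, and we show that subexponentiality alone does not justify it.
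\end{abstract}

\section{Introduction}

Two limit theorems govern long delays in the single-server queue. The first is due to Kingman (1961). For an M/G/1 queue with traffic intensity $\rho$ and processing time $V$ of finite variance, it suggests that the steady-state waiting time satisfies
\begin{equation}\label{eq:traffic}
P(W_\infty>x)\approx e^{-(1-\rho)x/\mu},\qquad \mu=EV^2/(2EV),
\end{equation}
when $\rho$ is near one. If the variance is infinite, stable processes take the place of Brownian motion [Boxma and Cohen (1999)].

The second theorem keeps $\rho$ fixed. If the integrated tail of $V$ is subexponential, then
\begin{equation}\label{eq:tail}
P(W_\infty>x)\sim\frac{\rho}{(1-\rho)EV}\int_x^\infty P(V>y)\,dy
\end{equation}
as $x\to\infty$ [see Embrechts and Veraverbeke (1982)].

Olvera-Cravioto, Blanchet and Glynn (2011), referred to below as OBG, joined the two. For regularly varying $V$ of index $\alpha>2$, they proved that essentially the sum of \eqref{eq:traffic} and \eqref{eq:tail} is accurate as $x\to\infty$, uniformly in $0<\rho<1$. Olvera-Cravioto and Glynn (2011) and Blanchet and Lam (2013) added lognormal and Weibull tails. Kugler and Wachtel (2013) and Denisov and Kugler (2014) treated random walks with small drift, and Kamphorst and Zwart (2019) treated local probabilities and busy periods. All of these papers assume a finite variance and a constant load below one.

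For other arrival patterns, a long delay is the crossing of a curved boundary by a random walk. Such problems with heavy tails go back at least to Pinelis (1981). Borovkov and Borovkov (2001, 2008), Borovkov (2005) and Foss, Palmowski and Zachary (2005) allow general boundaries and infinite variance, in zones where one big jump dominates. For a single sum, approximations on the whole axis are due to Nagaev (1979) and Rozovskii (1990, 1994); see also Berger, Birkner and Yuan (2023).

This paper removes both the restriction on the arrivals and the restriction on the variance. Theorem \ref{T.Main} replaces the supremum over $\rho$ in OBG by a supremum over all arrival streams. It applies to every regularly varying tail of positive index, and to the tails considered by Denisov and Kugler (2014). Theorem \ref{T.Two} gives a necessary and sufficient condition, in the Gaussian domain and with the variance possibly infinite, for the two-term form found by OBG to hold in this generality. The OBG approximation is recovered from Corollary \ref{C.MG1}. One would like a single formula for all subexponential laws, but Proposition \ref{P.Counter} shows that ours does not extend that far. We obtain no rates of convergence, and we do not treat laws that lie in no domain of attraction.

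\section{The main results}

Let $V,V_1,V_2,\dots$ be i.i.d., nonnegative and unbounded, with distribution function $F$, tail $\Fb$ and mean $m\le\infty$. Put $S_k=V_1+\dots+V_k$ and $M_k=\max_{i\le k}V_i$.

Observe a work-conserving server of unit speed at a fixed instant, and number the jobs backwards in time. Let $a_k$ be the time since the $k$th job arrived, with $a_k=\infty$ if there are fewer than $k$ jobs. An \emph{arrival stream} is any sequence $0\le a_1\le a_2\le\dots\le\infty$. The workload $W(a)$, which is the FIFO waiting time at that instant, satisfies
\[
P(W(a)>x)=P(S_k>x_k\text{ for some }k\ge1),\qquad x_k=x+a_k .
\]
For two functions of $(x,a)$ we write $P\simeq P'$ if there is $\eps(x)\to0$ such that
\[
|P-P'|\le\eps(x)P'\qquad\text{for every arrival stream }a .
\]
Such a relation can be averaged over $a$. It therefore holds, with the same $\eps(x)$, for every random arrival process that is independent of the processing times. That process may be dependent, nonstationary or overloaded.

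Suppose first that $\Fb$ is regularly varying with index $-\alpha$, $0<\alpha<2$. Put
\[
\beta_k=\inf\{y:\Fb(y)\le1/k\},\qquad \phi(y)=\operatorname{sgn}(y)\,\Fb(|y|)^{-1/\alpha}.
\]
Let $\mu_k$ equal $0$, $kE(V\wedge\beta_k)$ or $mk$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $\alpha\ne1$, let $Y=Y_0$ be the strictly stable process with L\'evy measure $\alpha y^{-\alpha-1}dy$ on $(0,\infty)$. For $\alpha=1$, let $Y(t)=Y_0(t)-t\log t$, where $Y_0$ is the L\'evy process with exponent $\int_0^\infty(e^{i\theta y}-1-i\theta(y\wedge1))y^{-2}dy$. In all cases $Y$ is $1/\alpha$-self-similar and $(S_k-\mu_k)/\beta_k\Rightarrow Y(1)$.

For lighter tails we use, following Rozovskii (1990), the functions
\[
U(y)=E(V\wedge y)^2,\qquad R(y)=\log\frac{U(y)}{y^2\Fb(y)}\ge0 .
\]
The law of $V$ is attracted to the normal law if and only if $R(y)\to\infty$. In that case $U$ is slowly varying and $m<\infty$. Put
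\[
b_k=\inf\{y\ge1:kU(y)\le y^2\},\qquad\sigma_k^2=\var(V\wedge b_k).
\]
Our regularity condition is that, for some $0<\gamma<1$,
\begin{equation}\label{eq:H}
\sup_{w\ge y}\{R(w)-(w/y)^\gamma R(y)\}\to0\qquad\text{as }y\to\infty .
\end{equation}
It holds for all regularly varying tails with $\alpha\ge2$. It also holds if $EV^2<\infty$ and $\Fb(y)\sim y^{-2}e^{-g(y)}$ with $g(y)/y^{\gamma_0}$ eventually nonincreasing for some $\gamma_0<\gamma$. This includes lognormal tails, and Weibull tails of shape less than $\gamma$.

For a random variable $\xi$ define the \emph{Cram\'er transform}
\[
q_k^\xi(z)=\inf_{\theta>0}\frac{z^2/2+k\log Ee^{\theta\xi}}{\theta}\quad(z>0),\qquad
q_k^\xi(z)=kE\xi+z\sqrt{k\var\xi}\quad(z\le0),
\]
and let $q_k=q_k^{V\wedge b_k}$. Let $B$ be a standard Brownian motion independent of the $V_i$, and put $Z_k=B(k)/\sqrt k$.

\begin{theo}\label{T.Main}
\textup{(a)} If $\Fb$ is regularly varying with index $-\alpha$, $0<\alpha<2$, then
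\[
P(W(a)>x)\simeq P\bigl(Y(k)>\phi(x_k-\mu_k)\text{ for some }k\ge1\bigr).
\]
\textup{(b)} If $R(y)\to\infty$ and \eqref{eq:H} holds, then
\begin{equation}\label{eq:main}
P(W(a)>x)\simeq P\bigl(q_k(Z_k)+M_k>x_k\text{ for some }k\ge1\bigr).
\end{equation}
If $\gamma<1/2$, then $q_k(Z_k)$ may be replaced by $mk+\sigma_kB(k)$.
\end{theo}

In (a) there is no separate heavy-tail term, because $\phi$ gives the big jumps of $Y$ the right probabilities. In (b) the Gaussian part and the largest job may cooperate. The next theorem says when they act separately. Fix $\delta>0$ and put
\begin{gather*}
g_k=x_k-mk,\qquad G_i=\inf_{k\ge i}(g_k\vee\delta b_k),\\
Q=P(\sigma_kB(k)>g_k\text{ for some }k\ge1),\qquad D=1-\prod_{i\ge1}F(G_i).
\end{gather*}

\begin{theo}\label{T.Two}
Suppose that $R(y)\to\infty$. Then
\begin{equation}\label{eq:two}
P(W(a)>x)\simeq Q+D-QD
\end{equation}
if and only if
\begin{equation}\label{eq:C}
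\Fb\bigl(y+y/\sqrt{R(y)}\bigr)\sim\Fb(y)\qquad\text{as }y\to\infty .
\end{equation}
If \eqref{eq:C} holds and $EV^{2+\eps}<\infty$ for some $\eps>0$, then the right-hand side of \eqref{eq:two} may be replaced by $Q+\sum_i\Fb(G_i)$, and $\sigma_k^2$ by $\var V$.
\end{theo}

Condition \eqref{eq:C} holds for every regularly varying tail with $\alpha\ge2$, and for $\exp(-(\log y)^\beta)$ with $1<\beta<2$. It fails for the lognormal law, although two terms suffice for that law in steady state [Denisov and Kugler (2014)].

We now return to the setting of OBG. Let $W_\rho(t)$ be the workload at time $t$ of an initially empty M/G/1 queue with arrival rate $\lambda=\rho/m$. With $v=\lambda EV^2$, and $\Pb=1-\Phi$ the standard normal tail, put
\begin{align*}
\Psi&=\Pb\Bigl(\frac{x+(1-\rho)t}{\sqrt{vt}}\Bigr)+e^{-2(1-\rho)x/v}\,\Pb\Bigl(\frac{x-(1-\rho)t}{\sqrt{vt}}\Bigr),\\
\Gamma&=\lambda\int_0^t\Fb\bigl(x+\min\{(1-\rho)s,(1-\rho)t\}\bigr)\,ds .
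\end{align*}

\begin{cor}\label{C.MG1}
If $\Fb$ is regularly varying with index $-\alpha<-2$, then, as $x\to\infty$,
\[
\sup_{\rho>0,\ t>0}\left|\frac{P(W_\rho(t)>x)}{\Psi+\Gamma\,1\{\Psi\le1/4\}}-1\right|\to0 .
\]
\end{cor}

Letting $t\to\infty$ with $\rho<1$ gives Theorem 2.2 of OBG, as we check after the proof. We close this section by showing that some regularity is needed in Theorem \ref{T.Main}(b).

\begin{prop}\label{P.Counter}
There is a subexponential law with finite variance for which \eqref{eq:main} fails.
\end{prop}

\section{Proofs}

We first reduce the problem to windows of bounded length on the logarithmic time scale. We then prove a version of Cram\'er's theorem for arbitrary boundaries, and add the big jobs. Standard facts on regular variation are taken from Bingham, Goldie and Teugels (1987).

A \emph{$K$-window} is a finite set $I$ of positive integers with $N\le Kn$, where throughout $n=\min I$ and $N=\max I$. Positive constants $c,C$ may depend on $F$, $K$ and $\delta$.

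Call a sequence of events $(E_k)$ \emph{symmetric} if there is an i.i.d.\ sequence such that each $E_k$ depends only on its first $k$ terms and is invariant under their permutations. Write $E_I=\bigcup_{k\in I}E_k$. The covariance bound in the next proof is a simple form of an inequality of Dembo, Kagan and Shepp (2001).

\begin{lemma}\label{L.Local}
For every $\eps>0$ there is $K$ with the following property. If $(E_k)$ and $(E_k')$ are symmetric, $\kappa\ge1$, and $P(E_I)\le\kappa P(E'_I)$ for all $K$-windows $I$, then $P(E_{\mathbb N})\le(1+\eps)\kappa P(E'_{\mathbb N})$.
\end{lemma}

\begin{proof}
Suppose that $A$ depends on the first $k$ terms and that $A'$ is invariant under permutations of the first $lk$ terms. Disjoint groups of $k$ terms give $l$ independent copies of $A$, each having the same covariance with $A'$. Cauchy--Schwarz, applied to the sum of their indicators, gives
\begin{equation}\label{eq:cov}
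|\operatorname{Cov}(1_A,1_{A'})|\le\sqrt{P(A)P(A')/l}.
\end{equation}

Fix a large integer $d$, and give the interval $[d^{2j},d^{2j+2})$ the label $j$ modulo $d$. For some label, the first $k$ at which $E_k$ occurs carries that label with probability at most $P(E_{\mathbb N})/d$. Delete the intervals with this label. What remains is a sequence of $d^{2d}$-windows $I_1,I_2,\dots$ with $\min I_j\ge d^{2(j-i)}\max I_i$ for $i<j$.

Let $p_i=P(E_{I_i})$. Split $\bigcup_{i<j}E_{I_i}$ according to the first event that occurs. By \eqref{eq:cov}, the covariance of this union with $E_{I_j}$ is at most $\sum_{i<j}d^{i-j}\sqrt{p_ip_j}$ in modulus. Telescoping gives
\[
\Bigl|P\Bigl(\bigcup_{i\le j}E_{I_i}\Bigr)-\Pi_j\Bigr|\le\frac1{d-1}\sum_{i\le j}p_i,\qquad \Pi_j=1-\prod_{i\le j}(1-p_i).
\]
If $\sum_ip_i\le\log d$, then $\sum_ip_i\le(1+\log d)\Pi_\infty$. Otherwise, stopping at the first $j$ with $\sum_{i\le j}p_i>\log d$ shows that both $\Pi_\infty$ and $P(\bigcup_iE_{I_i})$ are $1-O(d^{-1}\log d)$. In either case
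\[
P\Bigl(\bigcup_iE_{I_i}\Bigr)=\bigl(1+O(d^{-1}\log d)\bigr)\Pi_\infty ,
\]
with an absolute constant. The same holds for $(E_k')$ on the same windows, with $p_i'$ and $\Pi'_\infty$ in place of $p_i$ and $\Pi_\infty$.

Finally, $p_i\le\kappa p_i'$ implies $\Pi_\infty\le\kappa\Pi_\infty'$. To see this, take independent events of probabilities $p_i$ and retain each with probability $1/\kappa$. Choosing $d$ large completes the proof.
\end{proof}

All the crossing events in Theorems \ref{T.Main} and \ref{T.Two} are symmetric. To prove a relation $\simeq$, it is therefore enough to fix $K$ and prove asymptotic equivalence with $k$ restricted to $I$, along every sequence of triples $(x,a,I)$ with $x\to\infty$. We may assume that $x_k<\infty$ on $I$, and we pass to subsequences freely. In particular, $N$ is either constant or tends to infinity.

We use the Gaussian shift inequality [see Kuelbs and Li (1998)]. If $P(B\in A)=p$, $h(0)=0$ and $\|h\|^2=\int h'(t)^2dt$, then
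\begin{equation}\label{eq:shift}
P(B+h\in A)\le\Phi(\Phi^{-1}(p)+\|h\|).
\end{equation}
If $p\ge\Pb(v)$ with $v\ge1$, the right-hand side is at most $e^{2v\|h\|}p$, because $(\log\Phi)'\le2v$ on $[-v,\infty)$.

\begin{lemma}\label{L.Gauss}
Let $v\ge1$ and $s\ge0$. Let $f_k$, $k\in I$, be nondecreasing, with $f_k(v)>0$ for some $k$. If $\tilde f_k(z)\le f_k(z+s)$ for $|z|\le2\sqrt Kv$, then
\[
P\Bigl(\max_I\tilde f_k(Z_k)>0\Bigr)\le\bigl(e^{2\sqrt Kvs}+4e^{-v^2}\bigr)P\Bigl(\max_If_k(Z_k)>0\Bigr).
\]
\end{lemma}

\begin{proof}
The last probability is at least $\Pb(v)$, and $P(\max_I|Z_k|>2\sqrt Kv)\le4\Pb(2v)\le4e^{-v^2}\Pb(v)$. Now apply \eqref{eq:shift} with $h(t)=s\sqrt N(t\wedge n)/n$, for which $\|h\|\le s\sqrt K$.
\end{proof}

The next lemma is Cram\'er's theorem for arbitrary boundaries. Its proof uses the double sum method of Pickands (1969).

\begin{lemma}\label{L.Cramer}
Let $N\to\infty$, and let $\xi=\xi_N$ satisfy $E\xi=0$, $E\xi^2=1/N$ and $NE|\xi|^3e^{A|\xi|}\le L$, where $A\to\infty$ and $AL\to0$. Let $X_k$ be the sum of $k$ independent copies of $\xi$, and let $1\le T=o(A)$.

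\textup{(a)} Uniformly in $N/K\le k\le N$ and $z\le T$, we have $\partial_zq_k^\xi(z)\sim\sqrt{k/N}$ and $q_k^\xi(z)=z\sqrt{k/N}+O(T^2L)$. For $z>0$ the infimum is attained at a point $\theta_k(z)\sim z\sqrt{N/k}$.

\textup{(b)} Uniformly over levels $(y_k)$ such that $y_k\le q_k^\xi(T)$ for some $k\in I$,
\[
P(X_k>y_k\text{ for some }k\in I)\sim P\bigl(q_k^\xi(Z_k)>y_k\text{ for some }k\in I\bigr).
\]
\end{lemma}

\begin{proof}
In this proof write $q_k$ for $q_k^\xi$, and let $\Lambda(\theta)=\log Ee^{\theta\xi}$. Note that $L\ge N^{-1/2}$. For $0\le\theta\le A$ we have $E\xi^2e^{\theta\xi}=N^{-1}(1+O(\theta L))$, and hence
\begin{equation}\label{eq:Lambda}
\Lambda''(\theta)=N^{-1}(1+O(\theta L)).
\end{equation}
The minimizer $\theta=\theta_k(z)$ solves $k(\theta\Lambda'(\theta)-\Lambda(\theta))=z^2/2$. At this point $q_k(z)=k\Lambda'(\theta)$ and $\partial_zq_k=z/\theta$. This gives (a). Treating $k$ as a real variable, we also have $\partial_kq_k=\Lambda(\theta)/\theta\sim\theta/(2N)$.

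For (b), put $z_k=\sup\{z:q_k(z)\le y_k\}$ and $u=\min_Iz_k\le T$. The right-hand side in (b) is the probability that $Z_k>z_k$ for some $k\in I$, and it is at least $\Pb(u)$.

Suppose that $u$ is bounded above. By Donsker's theorem for triangular arrays and (a), there is a coupling in which $X_k$ and $q_k(Z_k)$ are both $B(k)/\sqrt N+o_P(1)$, uniformly on $I$. The variable $\max_I(B(k)/\sqrt N-y_k)$ has a bounded density, since it is $B(n)/\sqrt N$ plus an independent term. The two probabilities thus differ by $o(1)$, which suffices. From now on $u\to\infty$.

\emph{One time point.} Let $u\le v\le2u$ and $\theta=\theta_k(v)$. Under the $\theta$-tilted law $P_\theta$, the variable $\Delta=\theta(X_k-q_k(v))$ has mean zero and standard deviation $(1+o(1))v$. Its Berry--Esseen error is $O(L)=o(1/v)$. Since
\[
P(\Delta>s)=e^{-v^2/2}\int_s^\infty e^{-t}P_\theta(s<\Delta\le t)\,dt,
\]
we obtain
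\begin{equation}\label{eq:point}
P(\Delta>s)\le C\Pb(v)e^{-s}\ \text{ for all real }s,\qquad P(\Delta>s)\sim\Pb(v)e^{-s}\ \text{ locally uniformly}.
\end{equation}

\emph{Two cells.} Cut the integers of $[N/K,N]$ into consecutive cells of length $\ell=\lceil N/u^2\rceil$, the last possibly shorter. Note that $\ell\to\infty$ and $\ell=o(N)$. Let $H_i(v)$ be the event that $X_j>q_j(v)$ for some $j$ in cell $i$. We claim that
\begin{equation}\label{eq:cells}
P(H_i(v)\cap H_{i+l}(v))\le C\Pb(v)e^{-cl},\qquad l\ge0 .
\end{equation}
Doob's inequality and \eqref{eq:Lambda} give
\begin{equation}\label{eq:doob}
E\exp\Bigl(t\max_{0\le j\le j'}X_j\Bigr)\le4e^{j't^2/N},\qquad 0\le t\le A .
\end{equation}
Let $k$ be the first integer of cell $i$ and $\Delta_1=\max_{0\le j\le\ell}(X_{k+j}-X_k)$. Since $q_j(v)$ increases in $j$, \eqref{eq:point} gives $P(H_i(v))\le C\Pb(v)Ee^{\theta\Delta_1}$. As $\theta\asymp u$, this proves the case $l=0$.

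For $l\ge1$, we have $q_j(v)-q_k(v)\ge l/(3u)$ on cell $i+l$. Put $\Delta_2=\max_{0\le j\le2l\ell}(X_{k+j}-X_k)-l/(3u)$. The event in \eqref{eq:cells} implies $X_k+\Delta_1+\eta\Delta_2>q_k(v)$ for any $0<\eta<1$. By \eqref{eq:point}, Cauchy--Schwarz and \eqref{eq:doob}, its probability is at most $C\Pb(v)\exp(C\eta^2l-c\eta l)$. A small $\eta$ gives \eqref{eq:cells}.

The indices with $z_k>2u$ contribute at most $Cu^2\Pb(2u)=o(\Pb(u))$, so we remove them from $I$. Then $y_k=q_k(z_k)$ on $I$.

\emph{One block.} Consider a block of boundedly many consecutive cells that meets $I$, and let $J$ be its intersection with $I$. Let $k$ be the first integer of the block, $v=\min_Jz_j$ and $\theta=\theta_k(v)$. A crossing in $J$ is the event $\Delta>-\Xi$, where
\[
\Xi=\max_{j\in J}\theta\bigl(X_j-X_k-q_j(z_j)+q_k(v)\bigr)
\]
is independent of $\Delta$. Put $t_j=v^2(j-k)/k$, which is bounded. The formulas for the two derivatives of $q$ give
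\[
\theta(q_j(z_j)-q_k(v))=(1+o(1))\bigl(t_j/2+v(z_j-v)\bigr).
\]
The Lyapunov sum of the increments of $\theta X$ over the block is $O(uL)=o(1)$. So Donsker's theorem gives a coupling with $\Xi=\Xi^*+o_P(1)$, where
\[
\Xi^*=\max_{j\in J}\bigl(B(t_j)-t_j/2-v(z_j-v)\bigr).
\]
Here $\Xi^*$ is tight and $Ee^{\Xi^*}\ge1$, while $e^\Xi$ and $e^{\Xi^*}$ are bounded in $L^2$. By \eqref{eq:point}, the crossing probability of the block is $(1+o(1))\Pb(v)Ee^{\Xi^*}$, uniformly over blocks. Given the $z_j$, this expression does not depend on the law of $\xi$.

\emph{Summation.} The Gaussian walk $B(k)/\sqrt N$ satisfies the hypotheses of the lemma with $CL$ in place of $L$, and its Cram\'er transform is $z\sqrt{k/N}$. So the two walks, each with its own levels $q_k(z_k)$, both satisfy \eqref{eq:cells} and have equivalent block probabilities. Let $P_1,P_2$ be their crossing probabilities, in either order.

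Fix $d$ and give cell $i$ the label $\lfloor i/d\rfloor$ modulo $d$. Delete a label that carries the first crossing of walk 1 with probability at most $P_1/d$. This leaves blocks of at most $d^2$ cells, separated by gaps of $d$ cells. Let $p_j$ be the probability that walk 2 crosses in the $j$th block. Then $(1-1/d)P_1\le(1+o(1))\sum_jp_j$.

Apply \eqref{eq:cells} at the smaller of the values of $v$ for blocks $j\ne j'$. It shows that walk 2 crosses in both with probability at most $Cd^4e^{-cd|j-j'|}(p_j+p_{j'})$. Bonferroni's inequality gives $P_2\ge(1-Cd^4e^{-cd})\sum_jp_j$. Letting $d\to\infty$ yields $\limsup P_1/P_2\le1$.
\end{proof}

For the Gaussian domain put $b=b_N$ and $r=R(b)$. For large $N$ we have $NU(b)=b^2$, so that
\begin{equation}\label{eq:id}
N\Fb(y)=\frac{b^2}{y^2}\,\frac{U(y)}{U(b)}\,e^{-R(y)},\qquad N\Fb(b)=e^{-r}.
\end{equation}
Moreover $b_k\asymp\sigma_k\sqrt k\asymp b$ and $\sigma_k^2N\le b^2$ on $I$. Part (iv) below says that $b_N$ is a truncation sequence in the sense of Denisov, Dieker and Shneer (2008).

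\begin{lemma}\label{L.Tails}
Suppose that $R(y)\to\infty$ and that \eqref{eq:H} holds. As $N\to\infty$:

\textup{(i)} $N\Fb(sb)\le Cs^{-2}\exp(-s^\gamma r/2)$ for $0<s\le1$.

\textup{(ii)} If $0\le t=o(r)$, then $E\exp(t(M_N\wedge b)/b)\to1$. If $\xi\ge0$ is stochastically smaller than $V\wedge b$, and $\xi_0=|\xi-E\xi|/b$, then $NE\xi_0^3e^{r\xi_0/8}\le Cr^{-1/\gamma}$.

\textup{(iii)} $P(M_N\ge(d-s)b)\le e^{Crs^\gamma}N\Fb(db)$ for $d,s\ge1$.

\textup{(iv)} $F$ is subexponential, and
\[
\eps_N:=N\sup_{y\in\mathbb R}\frac{P(V_1+V_2>y,\ V_1\wedge V_2>b)}{\Fb(y\vee b)}\to0 .
\]
\end{lemma}

\begin{proof}
Choose $y_0$ such that $R(w)\le(w/y)^\gamma R(y)+1$ for $w\ge y\ge y_0$. Then $R(y)=O(y^\gamma)$. Hence \eqref{eq:H} gives $\Fb(y+1)\sim\Fb(y)$, so $F$ is long-tailed.

(i) If $sb\ge y_0$, then $R(sb)\ge s^\gamma(r-1)$. If $sb<y_0$, then $s^\gamma r\le C$. Now use \eqref{eq:id}.

(ii) The first expectation is $1+\int_0^1te^{ts}P(M_N>sb)\,ds$. The range $s\le1/r$ contributes $O(t/r)$. By (i), the rest contributes $O(tr^2\exp(-r^{1-\gamma}/4))$. For the second claim, convexity allows us to replace $\xi_0$ by $(V\wedge b)/b$ at the cost of a factor $2$. The result is at most
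\[
C\int_0^1(1+rs)e^{rs/8}s^2N\Fb(sb)\,ds\le C\int_0^\infty e^{-s^\gamma r/4}\,ds=Cr^{-1/\gamma}.
\]

(iii) Let $t=\max(1,d-s)$. Since $R(tb)\le2t^\gamma r$ and $d^\gamma-t^\gamma\le s^\gamma$,
\[
\log\frac{\Fb(tb)}{\Fb(db)}\le R(db)-R(tb)+2\log\frac dt\le2rs^\gamma+1+2\log(1+s).
\]
If $d-s\ge1$, use the union bound. Otherwise use $1=e^rN\Fb(b)$.

(iv) We may assume that $y\ge2b$. For $b\le w\le y/2$,
\[
R(y)-R(y-w)\le\frac{\gamma w}{y-w}R(y-w)+1\le\gamma R(w)+2 .
\]
Also $e^{R(w)}\le1/(N\Fb(w))$, because $U(w)/w^2$ is nonincreasing. Thus $\Fb(y-w)\le C\Fb(y)(N\Fb(w))^{-\gamma}$, and
\[
P(V_1+V_2>y,\ b<V_1\le V_2)\le E[\Fb(y-V\wedge(y/2));V>b]\le C\Fb(y)N^{-\gamma}E[\Fb(V)^{-\gamma};V>b].
\]
Since $P(V\ge w)\le2\Fb(w)$ for large $w$, the quantile transform bounds the last expectation by $C\Fb(b)^{1-\gamma}$. Hence $\eps_N\le Ce^{-(1-\gamma)r}$. Finally, $P(V_1+V_2>y)\le2\Fb(y-b_N)+\eps_N\Fb(y)$ for $y\ge b_N$. Letting $y\to\infty$ and then $N\to\infty$ shows that $F$ is subexponential.
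\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}\textup{(a)}]
In this proof put $g_k=x_k-\mu_k$, $g=\min_Ig_k$ and $\zeta_i=Y_0(i)-Y_0(i-1)$. Recall that $P(\zeta_1>y)\sim y^{-\alpha}$ and that the negative part of $\zeta_1$ has finite variance. By the stable functional limit theorem, $\max_I|S_k-\mu_k|/\beta_N$ and $\max_I|Y(k)|/N^{1/\alpha}$ are tight as $N\to\infty$.

\emph{Case 1: $g/\beta_N\to\infty$.} This includes constant $N$. Put $p=N\Fb(g)\to0$ and $G_i=\min\{g_k:k\in I,\ k\ge i\}$. Then $\Gamma_I=\sum_{i\le N}\Fb(G_i)$ lies between $p/K$ and $p$.

Fix a small $\eta>0$, and let $h=\eta g$ and $\hat S_k=\sum_{i\le k}V_i1\{V_i\le h\}$. Karamata's theorem gives $NE[V^2;V\le h]=O(ph^2)$. With probability tending to one, $\hat S=S$ up to time $N$. Tightness therefore forces $\max_I|E\hat S_k-\mu_k|=o(g)$. Bennett's maximal inequality gives
\[
P\Bigl(\max_{k\le N}(\hat S_k-E\hat S_k)>2h\Bigr)\le\bigl(eNE[V^2;V\le h]/(2h^2)\bigr)^2=O(p^2).
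\]
Two jobs larger than $h$ also occur with probability $O(p^2)$. Outside these two events, a crossing requires $V_i>(1-3\eta)G_i$ for some $i$.

Conversely, there is a crossing if $V_i>(1+\eta)G_i$, all other jobs are at most $h$, and $S_k-V_i-\mu_k\ge-h$ for all $k\in I$ with $k\ge i$. The last two conditions do not involve $V_i$ and have probability tending to one, uniformly in $i$. The events for different $i$ are disjoint. Letting $\eta\downarrow0$ shows that the crossing probability is $(1+o(1))\Gamma_I$.

The same argument applies to the increments $\zeta_i$ and the levels $\phi(g_k)$, since $\phi(g)/N^{1/\alpha}=p^{-1/\alpha}\to\infty$. It gives $(1+o(1))\sum_i\phi(G_i)^{-\alpha}=(1+o(1))\Gamma_I$.

\emph{Case 2: $g/\beta_N$ is bounded above.} Then $N\to\infty$. Realize $V_i$ and $\zeta_i$ as upper quantiles of the same uniform variable $\eta_i$, and put $D_i=V_i/\beta_N-\zeta_i/N^{1/\alpha}$. At $\eta_i=s/N$ both terms tend to $s^{-1/\alpha}$. By Karamata's theorem, the range $s>s_0$ contributes $O(s_0^{1-2/\alpha})$ to $\limsup NE(D_1^2\wedge1)$. Hence $NE(D_1^2\wedge1)\to0$. Kolmogorov's inequality now gives
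\[
(S_k-\mu_k)/\beta_N-Y(k)/N^{1/\alpha}=e_{N,k}+o_P(1)
\]
uniformly on $I$, with $e_{N,k}$ deterministic. Along any sequence with $k/N\to t>0$, both terms on the left converge in law to $Y(t)$. So $\max_I|e_{N,k}|\to0$.

Since $\phi(\beta_Ny)/N^{1/\alpha}\to y$ locally uniformly on $\mathbb R$, it follows that
\[
\max_I|\phi(S_k-\mu_k)-Y(k)|=o_P(N^{1/\alpha}).
\]
The variable $\max_I(Y(k)-\phi(g_k))/N^{1/\alpha}$ has a bounded density, being $Y(n)/N^{1/\alpha}$ plus an independent term. As $\phi$ is nondecreasing, the two crossing probabilities differ by $o(1)$. They are bounded away from zero because $\phi(g)\le CN^{1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}\textup{(b)}]
Suppose first that $N$ is constant. For fixed $k$, both $\{S_k>y\}$ and $\{q_k(Z_k)+M_k>y\}$ differ from $\{M_k>y\}$ by an event of probability $o(\Fb(y))$. The first claim is subexponentiality. The second follows by dominated convergence, because $F$ is long-tailed and $Ee^{q_k(Z_k)}<\infty$. It also holds for $mk+\sigma_kB(k)$. So both crossing probabilities are equivalent to $P(M_k>x_k\text{ for some }k\in I)$.

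Now let $N\to\infty$. Choose $\kappa$ with $1/(2-\gamma)<\kappa<1$, and also with $3\kappa<1/\gamma$ if $\gamma<1/2$. Put $T=r^\kappa$.

Let $V_i'$ and $V_i''$ have the laws of $V$ given $V\le b$ and given $V>b$. Let $\chi_i$ be Bernoulli with mean $p=\Fb(b)$, and take all of these independent. Realize $V_i=(1-\chi_i)V_i'+\chi_iV_i''$, and put $S_k'=\sum_{i\le k}V_i'$ and $M_k^*=\max_{i\le k}\chi_iV_i''$. For levels $\mathbf y=(y_k)$ define $d(\mathbf y)=\min_I(y_k-mk)/b$ and
\[
\pi(\mathbf y)=P(S_k'>y_k\text{ for some }k\in I),\qquad\tilde\pi(\mathbf y)=P(q_k(Z_k)>y_k\text{ for some }k\in I).
\]
Write $\mathbf x=(x_k)$. The right-hand side of \eqref{eq:main}, restricted to $I$, is $E\tilde\pi(\mathbf x-M)$.

\emph{Step 1: small jobs.} We show that, uniformly in $\mathbf y$ and $0\le s\le1$,
\begin{align}
&\pi(\mathbf y)\sim\tilde\pi(\mathbf y),\quad\tilde\pi(\mathbf y-sb)\le(e^{CTs}+o(1))\tilde\pi(\mathbf y)&&\text{if }d(\mathbf y)\le T,\label{eq:near}\\
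&\pi(\mathbf y)+\tilde\pi(\mathbf y-b)\le2e^{-c_0Td(\mathbf y)}&&\text{if }d(\mathbf y)>T,\label{eq:far}
\end{align}
where $c_0=1/(8K)$.

The laws of $V'$ and of $V\wedge b_k$, $k\in I$, live on $[0,b]$. They are within total variation distance $\omega=2\Fb(b_n)$ of each other, and $N\omega\le Ce^{-cr}$ by Lemma \ref{L.Tails}(i). Their variances are of order $b^2/N$. By Lemma \ref{L.Tails}(ii), after centering and scaling they all satisfy Lemma \ref{L.Cramer} with $A\asymp r$ and $L\asymp r^{-1/\gamma}$. So their Cram\'er transforms have slope of order $b$ for $z\le CT$, and the minimizers there are $O(T/b)$.

The means of these laws differ by at most $\omega b$, their variances by $O(\omega b^2)$, and their logarithmic moment generating functions at $\theta>0$ by at most $\omega\theta be^{\theta b}$. Since $T=o(r)$, we obtain, for each fixed $C$,
\[
|q_k^{V'}(z)-q_k(z)|\le be^{-cr},\qquad|z|\le CT .
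\]
By \eqref{eq:id} and Potter's bounds, $N\Fb(y)\le C\min\{e^{-cr},(b/y)^{3/2}\}$ for $y\ge b_n$. Integration gives
\begin{equation}\label{eq:mean}
N\bigl(m-E(V\wedge b_n)\bigr)\le Cbe^{-cr}.
\end{equation}
So $d(\mathbf y)\le T$ implies that some $y_k$ is less than both $q_k(CT)$ and $q_k^{V'}(CT)$. Lemma \ref{L.Cramer}(b), applied to $V'$, and Lemma \ref{L.Gauss} with $v=CT$ now give \eqref{eq:near}.

For \eqref{eq:far} take $\theta=T/(4b)$ and write $d=d(\mathbf y)$. By \eqref{eq:Lambda}, each of the above laws satisfies $N\log Ee^{\theta(\xi-E\xi)}\le\theta^2b^2$, and its mean is at most $m$. Doob's inequality gives $\pi(\mathbf y)\le e^{-Td/8}$. By the definition of $q_k$, the inequality $q_k(z)>mk+(d-1)b$ forces $z>0$ and $z^2/2\ge Td/8$. Since $P(\max_IZ_k>z)\le e^{-z^2/(2K)}$, \eqref{eq:far} follows.

If $\gamma<1/2$, then Lemma \ref{L.Cramer}(a) and \eqref{eq:mean} give, for $|z|\le CT$,
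\[
|q_k(z)-mk-\sigma_k\sqrt k\,z|\le Cb(T^2r^{-1/\gamma}+e^{-cr})=o(b/T).
\]
By Lemma \ref{L.Gauss}, \eqref{eq:near} then holds with this linear function in place of $q_k$. The bound \eqref{eq:far} for it is immediate. The rest of the proof applies to either choice.

\emph{Step 2: one big job.} We show that
\begin{equation}\label{eq:one}
P(S_k>x_k\text{ for some }k\in I)\sim E\pi(\mathbf x-M^*).
\end{equation}
Let $\pi_i$ be the probability that $S_k'+V''1\{k\ge i\}>x_k$ for some $k\in I$. Put $\Pi=\pi(\mathbf x)+p\sum_{i\le N}\pi_i$.

Both $S_k$ and $S_k'+M_k^*$ are at most $S_k'+\sum_{i\le k}\chi_iV_i''$. Suppose that there are $j\ge1$ big jobs, the first having index $i$. Moving them all to index $i$ can only increase the last sum. By Lemma \ref{L.Tails}(iv) and induction,
\[
P(V_1''+\dots+V_j''>y)\le(\eps_N/(Np))^{j-1}P(V''>y)\qquad\text{for all }y .
\]
There are at most $N^{j-1}/(j-1)!$ choices for the other indices. So both sides of \eqref{eq:one} are at most $e^{\eps_N}\Pi$.

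For the lower bound keep only the outcomes with at most one big job. This bounds the right-hand side of \eqref{eq:one} below by $(1-Np)\Pi$, and $Np\to0$. On the left-hand side, the $i$th increment is $V_i''$ rather than $V_i'+V_i''$. This costs only a factor $1+o(1)$. Indeed, $P(V''>y)=1$ for $y\le b$, while for $y>b$ subexponentiality gives
\[
P(V'+V''>y)\le\frac{P(V_1+V_2>y)}{2p(1-p)}=(1+o(1))P(V''>y).
\]

\emph{Step 3: conclusion.} Let $H=\max_{i\le N}V_i'$. It is independent of $M^*$ and stochastically smaller than $M_N\wedge b$, and $M_k^*\le M_k\le M_k^*+H$. Put $d^*=d(\mathbf x-M^*)$. By \eqref{eq:near} and Lemma \ref{L.Tails}(ii), the contributions of $\{d^*\le T\}$ to
\[
E\pi(\mathbf x-M^*),\qquad E\tilde\pi(\mathbf x-M^*),\qquad E\tilde\pi(\mathbf x-M)
\]
are asymptotically equivalent.

The event $\{d^*>T\}$ is empty unless $d=d(\mathbf x)>T$. In that case $d^*\ge d-M_N/b$. By \eqref{eq:far} and Lemma \ref{L.Tails}(iii), this event contributes at most
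\[
2\int_T^\infty c_0Te^{-c_0Ts}P(M_N\ge(d-s)b)\,ds\le2N\Fb(db)\int_T^\infty c_0Te^{-c_0Ts+Crs^\gamma}ds=o(N\Fb(db)).
\]
Here we used $rs^\gamma\le r^{1-\kappa(2-\gamma)}Ts=o(Ts)$ for $s\ge T$. On the other hand, at the index $k$ attaining $d$,
\[
E\tilde\pi(\mathbf x-M^*)\ge P(q_k(Z_k)\ge mk)\,P(M_k^*>db)\ge cN\Fb(db).
\]
So the three expectations are equivalent, and \eqref{eq:one} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Two}]
\emph{Sufficiency.} Fix a small $\eps>0$, and let $y'=y(1+R(y)^{-1/2})$. For large $y$, \eqref{eq:C} gives $R(w)\le R(y)+\eps$ on $[y,y']$. Hence $\sqrt{R(y')}\le\sqrt{R(y)}+\eps\log(y'/y)$. The iterates of $y\mapsto y'$ tend to infinity, so
\begin{equation}\label{eq:sqrt}
R(w)\le\bigl(\sqrt{R(y)}+\eps\log(w/y)\bigr)^2+\eps,\qquad w\ge y\ge y_0(\eps).
\end{equation}
In particular, \eqref{eq:H} holds for every $\gamma>0$. By Theorem \ref{T.Main}(b), we may replace $\{S_k>x_k\}$ by $E_k=\{\sigma_kB(k)+M_k>g_k\}$.

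The quantity $Q+D-QD$ is the probability of the union of the symmetric events $\{\sigma_kB(k)>g_k\}\cup\{M_k>g_k\vee\delta b_k\}$. Windows with constant $N$ are handled as before, so let $N\to\infty$. Let $Q_I$ and $D_I$ be the probabilities that the first and the second event, respectively, occurs for some $k\in I$. By Lemma \ref{L.Tails}(i), $D_I+P(M_N>b)\le Ce^{-cr}$. So it suffices to prove
\begin{equation}\label{eq:split}
P(E_I,M_N\le b)=Q_I+o(Q_I+D_I),\qquad P(E_I,M_N>b)=D_I+o(Q_I+D_I).
\end{equation}

Put $u=\min_Ig_k/b$ and fix a small $\eta>0$. If $u\le\eta\sqrt r$, then $Q_I\ge\Pb(C\eta\sqrt r)$. This dominates $Ce^{-cr}$, and the second relation in \eqref{eq:split} follows.

Let $u>\eta\sqrt r$, and now write $G_i=\min\{g_k:k\in I,\ k\ge i\}$. By \eqref{eq:id} and \eqref{eq:sqrt},
\begin{equation}\label{eq:Dlow}
D_I\sim\sum_{i\le N}\Fb(G_i)\ge n\Fb(ub)\ge e^{-r-o(u^2)} .
\end{equation}
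Take $w\ge ub$ and $0\le t\le u/2$, and put $y=w-tb$. By \eqref{eq:sqrt} we have $\sqrt{R(y)}\le Cw/b$, and then
\begin{equation}\label{eq:insens}
\log\frac{\Fb(w-tb)}{\Fb(w)}\le\bigl(2\eps\sqrt{R(y)}+3\bigr)\frac{2tb}{w}+\eps\le C\eps(1+t).
\end{equation}
The variable $\zeta=\max_I|\sigma_kB(k)|/b$ satisfies $P(\zeta>t)\le2e^{-t^2/2}$. The event $\{\zeta>u/2,\ M_N>b\}$ has probability at most $2e^{-u^2/8-r}=o(D_I)$. On $\{\zeta\le u/2\}$, the event $E_I$ requires $V_i>G_i-\zeta b$ for some $i$. Conversely, $V_i>G_i+\zeta b$ implies both $E_I$ and $M_N>b$. Since $\eps$ is arbitrary, \eqref{eq:insens} and dominated convergence give the second relation in \eqref{eq:split}.

For the first relation, the lower bound $Q_IP(M_N\le b)$ is clear. If $u\le2\sqrt r$, condition on $M_N$ and apply Lemma \ref{L.Gauss} with $v=C\sqrt r$. Lemma \ref{L.Tails}(ii) then gives the upper bound $(1+o(1))Q_I$. If $u>2\sqrt r$, both $Q_I$ and $P(E_I,M_N\le b)$ are at most $e^{-(u-1)^2/2}$, which is $o(D_I)$ by \eqref{eq:Dlow}. This proves \eqref{eq:two}.

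Suppose that $EV^{2+\eps}<\infty$. Then $\var V-\sigma_k^2=O(b^{-\eps})$ on $I$, while $r=O(\log^2b)$ by \eqref{eq:sqrt}. The same two cases for $u$ show that replacing $\sigma_k^2$ by $\var V$ changes $Q_I$ by $o(Q_I+D_I)$. Finally, with $G_i$ as in Section 2, we have $\sum_i\Fb(\delta b_i)<\infty$ and $G_i\ge\inf_k((x-mk)\vee\delta b_k)\to\infty$. So $\sum_i\Fb(G_i)\to0$ uniformly in $a$, and $Q+D-QD\simeq Q+\sum_i\Fb(G_i)$.

\emph{Necessity.} Assume \eqref{eq:two}. A single job of age zero gives $\Fb(x)\ge(1-o(1))\Fb(x-m)$. So $F$ is long-tailed, and $R(y)\le-\log\Fb(y)=o(y)$.

Let $y\to\infty$, and let $n$ be the largest integer with $b_n\le y/(3\sqrt{R(y)})$. Then $n\to\infty$, and $\omega=\sigma_n\sqrt n\asymp b_n\asymp y/\sqrt{R(y)}$. Fix $s\in\mathbb R$ and put $z=y+s\omega\sim y$. Take a batch of $n$ jobs of age zero, and $x=mn+z$. Then $D\le n\Fb(z)$ and $Q\le e^{-z^2/(2b_n^2)}\le e^{-4R(y)}$, whereas $n\Fb(y)\ge(b_n/y)^2e^{-R(y)}$. Hence
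\[
P(S_n-mn>z)\le(1+o(1))\,n\Fb(z)+o(n\Fb(y)).
\]
The event $\Omega=\{|S_{n-1}-mn|\le y/4,\ M_{n-1}\le y/2\}$ has probability tending to one. On $\Omega$, the inequality $S_n-mn>z$ forces $V_n>M_{n-1}$. By symmetry,
\[
P(S_n-mn>z)\ge nE[\Fb(z-S_{n-1}+mn);\Omega].
\]

By Helly's theorem, along a subsequence $\Fb(y+s\omega)/\Fb(y)\to f(s)\in[0,\infty]$ for every $s$. Here $f$ is nonincreasing and $f(0)=1$. Since $(S_{n-1}-mn)/\omega\Rightarrow B(1)$, the last two displays and Fatou's lemma give $Ef(s-B(1))\le f(s)$ for all $s$. So $f(-B(k))\wedge2$ is a bounded supermartingale, and it converges almost surely. But $B(k)$ oscillates between $-\infty$ and $+\infty$. The monotone function $f\wedge2$ is therefore constant, and $f\equiv1$. This is \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.MG1}]
Let $J$ be the compound Poisson process with rate one and jumps $V_i$. Put $\tau=\lambda t$, $\nu=\lambda(t\wedge x)$, $\varsigma^2=EV^2$ and $g(u)=x+u/\lambda-mu$. By time reversal and the reflection principle,
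\begin{gather*}
P:=P(W_\rho(t)>x)=P(J(u)>x+u/\lambda\text{ for some }u\le\tau),\\
\Psi=P(\varsigma B(u)>g(u)\text{ for some }u\le\tau),\qquad\Gamma=\int_0^\tau\Fb(g(u)\wedge g(\tau))\,du .
\end{gather*}
We argue along sequences with $x\to\infty$.

\emph{Case 1: $\nu\to\infty$.} Since $J$ is nondecreasing, $P$ lies between two crossing probabilities of the walk $J(k)$. The lower one has $a_k=k/\lambda$ for $k\le\lfloor\tau\rfloor$, and the upper one has $a_k=(k-1)/\lambda$ for $k\le\lceil\tau\rceil$; all later $a_k$ are infinite. The increment $J(1)$ has mean $m$, variance $\varsigma^2$, and a tail equivalent to $\Fb$. Theorem \ref{T.Two} gives approximations $Q^\pm+\Gamma^\pm$ to the two bounds, with $g_k^-=g(k)$ and $g_k^+=g(k-1)-m$.

Since $g(u)\ge x-mu$, a Gaussian crossing before $u_0=x/(2m)$ has probability $O(e^{-cx})$. Outside an event of probability $O(e^{-x^c})$, we have $\varsigma|B(u)-B(u')|\le u^{1/8}$ whenever $u\ge u_0/2$ and $|u-u'|\le1$. Off these events, a crossing for $\Psi$ gives one for $Q^+$, and a crossing for $Q^+$ gives one for $Q^-$, once $B$ is replaced by $B+h$. Here $h(u)=Cu^{1/8}$ for $u\ge u_0/2$ and $h$ is linear before, so $\|h\|=O(x^{-3/8})$. Use \eqref{eq:shift}, distinguishing probabilities above and below $\Pb(x^{1/4})$. As $Q^-\le\Psi$, we get
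\[
Q^\pm=(1+o(1))\Psi+O(e^{-x^c}).
\]

If $\Psi>1/4$, we are done, because $\Gamma^\pm\to0$. If $\Psi\le1/4$, then $g(u)\ge\varsigma\Pb^{-1}(1/4)\sqrt u$ on $[0,\tau]$, and $\min_{[0,\tau]}g\to\infty$. For a small fixed $\delta$ the terms $\delta b_k$ then play no role. For $\rho>1$, both $\Gamma^\pm$ are equivalent to $\tau\Fb(g(\tau))=\Gamma$. For $\rho\le1$, comparing monotone sums with integrals gives $\Gamma^\pm=(1+o(1))\Gamma+O(\Fb(x))$. In both cases $\Gamma\ge\nu\Fb(2x)$, which absorbs the error terms.

\emph{Case 2: $\nu$ is bounded.} Put $\Gamma_0=\lambda\int_0^t\Fb(x+s)\,ds\asymp\nu\Fb(x)$. Whenever $\nu=O(\sqrt x)$,
\begin{equation}\label{eq:light}
\Gamma\sim\Gamma_0,\qquad\Psi\le e^{-cx^2/\nu}=o(\Gamma_0).
\end{equation}
Indeed, if $t\le x$, then $\rho t=m\nu=o(x)$ and $\Psi\le e^{-x^2/(8\varsigma^2\nu)}$. If $t>x$, then $\rho\to0$ and $\Psi\le e^{-2(1-\rho)x/v}$.

A job of age $s$ and size greater than $x+s$ causes a crossing, so $P\ge1-e^{-\Gamma_0}\sim\Gamma_0$. For the upper bound, superpose $j=\lceil\sqrt x/\nu\rceil$ independent copies of the input. The new workload dominates each of the $j$ separate workloads, and its value of $\nu$ is asymptotic to $\sqrt x$. Case 1 and \eqref{eq:light} give $1-(1-P)^j\le(1+o(1))j\Gamma_0\to0$. Hence $P\le(1+o(1))\Gamma_0$.
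\end{proof}

To recover Theorem 2.2 of OBG, let $t\to\infty$ with $\rho<1$, and put $w=(1-\rho)x$. Then $\Psi$ becomes $e^{-w/(\rho\mu)}$, and $\Gamma$ becomes the right-hand side of \eqref{eq:tail}. The OBG approximation is $\rho^{x/\mu}+\{1-\rho^{x/\mu}(1+w/\mu)\}\Gamma$. If $w$ is bounded, both approximations are $e^{-w/\mu}+o(1)$. If $w\to\infty$, both coefficients of $\Gamma$ tend to one. The two exponential terms are equivalent for $w\le x^{1/3}$, and both are $O(\rho e^{-cw})=o(\Gamma)$ for larger $w$.

\begin{proof}[Proof of Proposition \ref{P.Counter}]
Let $w$ run through the numbers $10^{3^j}$, $j\ge1$. Start from $\Fb(y)=1\wedge y^{-3}$ and modify it on each interval $[w^2,w^{17/6}]$. There, let $-\log\Fb$ rise linearly by $\frac52\log w$ over the steep interval $[w^2,w^2+w]$, and then stay constant. The resulting tail is continuous, long-tailed and at most $y^{-3}$.

For large $y$, the interval $[y/2,y]$ meets at most one steep interval. For $s\le y/2$, the ratio $\Fb(y-s)/\Fb(y)$ is at most $8$ if it meets none. Otherwise the ratio is at most $8e^{5/2}$ for $s\le w/\log w$, and at most $8w^{5/2}$ for larger $s$. Since $w^{5/2}\Fb(w/\log w)\to0$, we get
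\[
P(V_1+V_2>y)\le2E\Fb(y-V\wedge(y/2))\sim2\Fb(y).
\]
So $F$ is subexponential.

Take a batch of $n=w$ jobs of age zero, and $x=mn+w^2+2w$. Choosing $\theta=1/b_n$ in the definition of $q_k$ gives $P(q_k(Z_k)>mn+w)\le Ce^{-c\sqrt w}$ for $k\le n$. The right-hand side of \eqref{eq:main} is therefore at most $n\Fb(w^2+w)+Cne^{-c\sqrt w}=O(w^{-15/2})$.

On the other hand, $S_n>x$ if one job exceeds $w^2$, a second lies in $(3w,4w]$, and the others are at most $3w$ with total above $mn-w$. This has probability at least $cn^2w^{-6}w^{-3}=cw^{-7}$. The ratio of the two sides of \eqref{eq:main} is thus unbounded.
\end{proof}

\section{Numerical approximations}

The big job in \eqref{eq:main} can be integrated out. The right-hand side equals
\[
1-E\prod_{i\ge1}F\Bigl(\inf_{k\ge i}\{x_k-q_k(Z_k)\}\Bigr),
\]
which involves only a Gaussian random walk. Each value of $q_k$ requires a one-dimensional minimization.

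Corollary \ref{C.MG1} needs only the normal tail and one integral. As an illustration, take $\Fb(y)=(1+y)^{-4}$, $\rho=0.95$ and $x=100$. In steady state, $\Psi\approx2.7\times10^{-5}$ and $\Gamma\approx1.8\times10^{-5}$. At time $t=500$, $\Psi\approx1.3\times10^{-8}$ and $\Gamma\approx8.9\times10^{-6}$. A level at which the two terms are comparable in steady state can thus be well inside the heavy-tail region at a finite time. These numbers are evaluations of the formula; we have not compared them with simulation.

\end{document}
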